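\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KMS}{\operatorname{KMS}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}

\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Phase diagrams]{The phase diagrams of Toeplitz extensions of noncommutative tori and solenoids}
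\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generating submonoid of a countable abelian group $G$ determines a Toeplitz extension of each twisted group algebra of $G$, and a homomorphism $G\to\RR$ gives a gauge dynamics on that extension. We determine which phase diagrams these systems can have. Unless $G$ is virtually cyclic, the answer is the same for every group, every twist and every nonzero homomorphism: when there are equilibrium states at positive inverse temperatures, they form an arbitrary proper simplex bundle with nonempty fibres. There is a corresponding result for $k$-parameter families of dynamics, and all the extremal states can be taken to be of type III. In particular, every metrisable Choquet simplex is a simplex of equilibrium states on the Toeplitz algebra of one submonoid of $\ZZ^2$.
\end{abstract}

\maketitle

\section{Introduction}

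Noncommutative tori and noncommutative solenoids are twisted group algebras $C^*(G,\sigma)$ of countable abelian groups. Compressing the regular representation to $\ell^2(P)$, for a generating submonoid $P$ of $G$, gives a Toeplitz extension $\TT(P,\sigma)$. When $\sigma$ is trivial, this is the reduced semigroup $C^*$-algebra of $P$ \cite{Ni, Li}. Every homomorphism $G\to\RR$ determines a one-parameter subgroup of the gauge action, and one then wants to know how the simplex of KMS$_\beta$ states changes with the inverse temperature $\beta$.

Toeplitz algebras of monoids are a fruitful source of phase transitions \cite{LR, CDL}, and there is now a general theory for quasi-lattice orders and right LCM monoids \cite{BLRS, ALN, NS}. Commutative monoids of infinite rank can also have phase transitions \cite[\S6]{Br}. The Toeplitz noncommutative solenoids behave more simply. Brownlowe, Hawkins and Sims \cite{BHS}, and then in higher rank Afsar, an Huef, Raeburn and Sims \cite{AaHRS}, found that their KMS$_\beta$ simplex is the same Bauer simplex at every $\beta>0$. In both papers $P$ is a cone. Here we ask what can happen when the torus or solenoid and the dynamics are kept fixed, and we consider all the monoids $P$.

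The natural language for the answer is that of simplex bundles. Building on \cite{BEH, BEK}, Elliott and Thomsen \cite{ET} showed that the KMS states of flows on unital separable $C^*$-algebras form exactly the proper simplex bundles. Such bundles have since been realised on many classifiable algebras \cite{EST}, including the irrational rotation algebras \cite{ES}. Those flows are obtained through classification theory, and are not gauge actions. For diagonal flows on crossed products, Christensen and Thomsen \cite{CT} and Christensen and Vaes \cite{CV} have studied the possible temperatures and given examples in which the equilibrium states vary wildly. The work closest to ours is that of Arjunan, Sruthymurali and Sundar \cite{ArSS}. They found KMS states of types I, II and III on the universal algebra of an isometric representation of $\NN^2$ with commuting range projections, and contrasted this with the simple behaviour of the reduced algebra of $\NN^2$.

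We show that the reduced algebras of commutative monoids, with their gauge dynamics, are already as complicated as they could be. There is one restriction: if there is a KMS$_\beta$ state for one $\beta>0$, then there is one for all $\beta>0$. Our main result, Theorem~\ref{main}, says that there is no other, provided $G$ is not virtually cyclic. It applies to $\ZZ^2$, to $\ZZ[\frac12]$ and to the groups in \cite{AaHRS}, and one monoid works for all twists $\sigma$. For a family of dynamics indexed by $r\in(0,\infty)^k$, as in \cite{AaHRS}, we can prescribe the dependence on $r$ as well. We can also locate the threshold at which phase transitions appear. A monoid within a bounded distance of the cone has none (Proposition~\ref{bounded}), whereas every phase diagram occurs once that distance may be unbounded, however slowly it grows.

We set up our notation and state the theorem in \S\ref{sec:setup}. In \S\ref{sec:conf} we consider monoids which lie above the graph of a subadditive function, and identify their KMS states with conformal measures on a horofunction compactification. In \S\ref{sec:bundle} we describe a simplex bundle by a sequence of stochastic matrices which depend continuously on the temperature.

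The monoids are built in \S\ref{sec:tile} from nested tilings. The idea of encoding stochastic matrices in the frequencies of nested blocks comes from the realisation of simplices of invariant measures by Downarowicz \cite{D}, Cortez and Petite \cite{CP}, and Cecchi and Cortez \cite{CC}. We face two further problems. One configuration has to encode different matrices at different temperatures, and we achieve this by raising blocks to different heights. The configuration also has to be closed under addition, and we achieve this by adding a slowly growing term which no equilibrium state detects. We analyse the conformal measures in \S\ref{sec:gibbs}, and in \S\ref{sec:proof} we choose the parameters and prove the theorem.

\section{Toeplitz extensions of noncommutative tori and solenoids}\label{sec:setup}

Throughout, $G$ is a countable abelian group, $k\geq1$, and $c:G\to\RR^k$ is a homomorphism whose range contains $\ZZ^k$. For $k=1$, every nonzero homomorphism has this property after rescaling. We order $\RR^k$ coordinatewise, write $e_1,\dots,e_k$ for the usual basis, and set $\one=(1,\dots,1)$. We write $Y:=(0,\infty)^k$, and $|r|:=\sum_d|r_d|$ for $r\in\RR^k$.

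We fix $u_1,\dots,u_k\in G$ with $c(u_d)=e_d$, and write $q:G\to H$ for the quotient by the subgroup they generate. The group $H$ is infinite unless $G$ has a subgroup of finite index isomorphic to $\ZZ^k$. For $h\in H$, the set $\Gamma_h:=c(q^{-1}(h))$ is a coset of $\ZZ^k$, and $g\mapsto(q(g),c(g))$ identifies $G$ with
\begin{equation}\label{coords}
\{(h,v)\in H\times\RR^k:v\in\Gamma_h\}.
\end{equation}

Let $\sigma:G\times G\to\T$ be a normalised $2$-cocycle, and let $P$ be a submonoid which generates $G$. The \emph{Toeplitz algebra} $\TT(P,\sigma)$ is the $C^*$-algebra on $\ell^2(P)$ generated by the isometries
\[
V_p\delta_{p'}=\sigma(p,p')\delta_{p+p'}\qquad(p,p'\in P).
\]
For each $r\in Y$, conjugation by diagonal unitaries gives a dynamics $\alpha^r$ such that $\alpha^r_t(V_p)=e^{itr^Tc(p)}V_p$. A KMS$_\beta$ state of $\alpha^r$ takes the value $e^{-\beta r^Tc(p)}$ on the projection $V_pV_p^*$, so for $\beta>0$ it can only exist if $r^Tc\geq0$ on $P$. We therefore say that $P$ is \emph{admissible} if it generates $G$ and is contained in the cone
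\[
G_+:=\{g\in G:c(g)\geq0\}.
\]

\begin{example}\label{ex:solenoid}
In the notation of \cite{AaHRS}, let $\Lambda=\varinjlim(\ZZ^k,D_m)\subset\QQ^k$ and $\Lambda'=\varinjlim(\ZZ^d,E_m)$. The matrices $\theta_m$ combine to give a pairing $\langle\cdot,\cdot\rangle:\Lambda\times\Lambda'\to\RR$. Take $G=\Lambda\times\Lambda'$, $c(p,n)=p$ and $\sigma((p,n),(p',n'))=e^{2\pi i\langle p',n\rangle}$. Then $\TT(G_+,\sigma)$ is the Toeplitz noncommutative solenoid of \cite{AaHRS} in its regular representation, and the $\alpha^r$ are the dynamics studied there. Two smaller examples to keep in mind, both with $k=1$, are $G=\ZZ^2$ with $c(x,y)=y$, and $G=\ZZ[\frac12]$ with $c$ the inclusion.
\end{example}

The KMS$_\beta$ states of $\alpha^r$ are the KMS$_1$ states of $\alpha^{\beta r}$. So all the equilibrium states at positive inverse temperatures are collected in the \emph{KMS bundle}
\[
\KMS(P,\sigma):=\{(r,\phi):r\in Y,\ \phi\text{ is a KMS$_1$ state of }(\TT(P,\sigma),\alpha^r)\}.
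\]
It carries the product of the usual and weak* topologies, and projects to $Y$.

We use the definition of \cite{ET}, with $Y$ in place of $\RR$. A \emph{proper simplex bundle} $(\Sigma,\pi)$ consists of a second-countable locally compact Hausdorff space $\Sigma$ and a proper continuous map $\pi:\Sigma\to Y$ with two properties. First, each fibre $\Sigma_r:=\pi^{-1}(r)$ is a metrisable Choquet simplex in the relative topology. Second, the space $\Aff(\Sigma)$ of continuous real functions which are affine on each fibre separates points. An isomorphism of bundles is a homeomorphism over $Y$ which is affine on each fibre. Since proper maps are closed, a continuous bijection over $Y$ between spaces which are proper over $Y$ is a homeomorphism.

We can now state our main result. Its proof is completed in \S\ref{sec:proof}.

\begin{thm}\label{main}
Suppose that $G$ has no subgroup of finite index isomorphic to $\ZZ^k$.
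\begin{enumerate}
\item[(a)] For every admissible monoid $P$ and every cocycle $\sigma$, $\KMS(P,\sigma)$ is a proper simplex bundle with nonempty fibres.
\item[(b)] For every proper simplex bundle $(\Sigma,\pi)$ with nonempty fibres, there is an admissible monoid $P$ such that $\KMS(P,\sigma)\cong(\Sigma,\pi)$ for every cocycle $\sigma$.
\item[(c)] Let $\omega:H\to[0,\infty)$ be any function with finite sublevel sets. The monoid in \textnormal{(b)} can be chosen so that
\[
\{g\in G:c(g)\geq(90+\omega(q(g)))\one\}\subset P\subset G_+,
\]
and so that, for all $\sigma$, $r\in Y$ and $\beta>0$, every extremal KMS$_\beta$ state of $\alpha^r$ generates a factor of type III whose Connes invariant $S$ contains $e^{-\beta r_1},\dots,e^{-\beta r_k}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Suppose that $k=1$ and that $G$ is not virtually cyclic, and consider the dynamics $\alpha^1$.
\begin{enumerate}
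\item[(a)] As $P$ ranges over the admissible monoids, the sets of $\beta>0$ at which $\TT(P,\sigma)$ has more than one KMS$_\beta$ state are exactly the $F_\sigma$ subsets of $(0,\infty)$.
\item[(b)] There is an admissible monoid $P$ such that every nonempty metrisable Choquet simplex is affinely homeomorphic to the KMS$_\beta$ simplex of $\TT(P,\sigma)$ for some $\beta\in[1,2]$.
\end{enumerate}
\end{cor}

For example, there is a submonoid of $\ZZ^2$ whose Toeplitz algebra has a unique KMS$_\beta$ state precisely when $\beta>0$ is irrational.

\begin{remark}
The theorem describes the range of the invariant $\KMS(P,\sigma)$, and does not compute it for an arbitrary given monoid. The monoids we construct are not finitely generated, and the Toeplitz algebra depends on the bundle.
\end{remark}

\section{Equilibrium states and conformal measures}\label{sec:conf}

We fix an admissible monoid $P$ and a cocycle $\sigma$, and recall the usual dynamical picture of $\TT(P,\sigma)$, which goes back to \cite{MR, Ni}. Let $\Omega$ be the closure of $\{P-p:p\in P\}$ in the space $\{0,1\}^G$ of subsets of $G$. The sets $\Omega_g:=\{A\in\Omega:g\in A\}$ are clopen, and $A\mapsto A-g$ is a homeomorphism of $\Omega_g$ onto $\Omega_{-g}$. We represent $C(\Omega)$ faithfully on $\ell^2(P)$ by $f\delta_p=f(P-p)\delta_p$.

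For $g\in G$, we set $W_g\delta_p=\sigma(g,p)\delta_{g+p}$ if $g+p\in P$, and $W_g\delta_p=0$ otherwise. Up to scalars of modulus one we have $W_{p-p'}=V_{p'}^*V_p$, $W_g^*=W_{-g}$ and $W_gW_{g'}=W_{g+g'}1_{\Omega_{g'}}$. We also have $W_g^*W_g=1_{\Omega_g}$, and $W_g1_BW_g^*=1_{B-g}$ for clopen $B\subset\Omega_g$. The functions $1_{\Omega_g}$ generate $C(\Omega)$, so
\[
\TT(P,\sigma)=\clsp\{W_gf:g\in G,\ f\in C(\Omega)\},\qquad \alpha^r_t(W_gf)=e^{itr^Tc(g)}W_gf.
\]
Compression to the diagonal is an expectation $E$ onto $C(\Omega)$ with $E(W_gf)=\delta_{g,0}f$.

A probability measure $\mu$ on $\Omega$ is \emph{$r$-scaling} if
\begin{equation}\label{scaling}
\mu(B-g)=e^{-r^Tc(g)}\mu(B)\quad\text{for all $g\in G$ and Borel $B\subset\Omega_g$.}
\end{equation}
It suffices to check this for clopen $B$. Taking $B=\Omega_g$ gives
\begin{equation}\label{tail}
\mu(\Omega_g)\leq e^{r^Tc(g)}.
\end{equation}
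The next lemma is a version of a theorem of Renault \cite{Re} (see also \cite{Ne}). We include the argument to show that the twist plays no role.

\begin{lemma}\label{renault}
If $\mu$ is $r$-scaling, then $\mu\circ E$ is a KMS$_1$ state of $\alpha^r$. If $\phi$ is a KMS$_1$ state of $\alpha^r$, then $\mu:=\phi|_{C(\Omega)}$ is $r$-scaling. If in addition $\mu\{A:A-g=A\}=0$ for every $g\neq0$, then $\phi=\mu\circ E$.
\end{lemma}

\begin{proof}
A state $\phi$ is KMS$_1$ if and only if $\phi(ab)=e^{-r^Tc(g)}\phi(ba)$ for all $a=W_gf$ and $b=f'W_{g'}^*$. For $g=g'$ this is equivalent to~\eqref{scaling}. For $g\neq g'$ and $\phi=\mu\circ E$, both sides vanish. This gives the first two assertions.

Fix $g\neq0$ and $f\in C(\Omega)$. The open set $\{A\in\Omega_g:A-g\neq A\}$ is a countable disjoint union of clopen sets $B$ with $B\cap(B-g)=\emptyset$. For each of them, $\phi(W_gf1_B)=\phi(1_BW_gf1_B)=0$. After removing finitely many of them from $\Omega_g$, we are left with a clopen set $C$ of arbitrarily small measure. Since $|\phi(W_gf)|=|\phi(W_gf1_C)|\leq\|f\|\mu(C)^{1/2}$, we have $\phi(W_gf)=0$.
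\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textnormal{(a)}]
The KMS condition on the spanning elements is closed, so $\KMS(P,\sigma)$ is closed in the product of $Y$ and the compact metrisable state space. Its fibres are simplices by \cite[Theorem~5.3.30]{BR}. The coordinates of $r$ and the evaluations at self-adjoint elements separate its points.

To see that the fibres are nonempty, we use Patterson's method, as in \cite[\S3]{CV}. Enumerate $G$ as $g_1,g_2,\dots$, and let $G_N$ be the subgroup generated by $g_1,\dots,g_N$, with word length $|\cdot|_N$. Since $G_N$ has polynomial growth and $c\geq0$ on $P$, the measure
\[
\sum_{p\in P\cap G_N}e^{-r^Tc(p)-|p|_N/N}\delta_{P-p}
\]
is finite and nonzero. For $g=g_i$ with $i\leq N$, it satisfies~\eqref{scaling} up to a factor between $e^{-1/N}$ and $e^{1/N}$. Hence every weak* cluster point of the normalised measures is $r$-scaling, and Lemma~\ref{renault} applies.
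\end{proof}

The next result is not needed for the main theorem, but shows that the function $\omega$ in it cannot be replaced by a constant. It applies to Example~\ref{ex:solenoid} with $K=0$.

\begin{prop}\label{bounded}
Suppose that $\{g:c(g)\geq K\one\}\subset P\subset G_+$ for some $K\in\NN$, and let $r,r'\in Y$. Then every KMS$_1$ state of $\alpha^r$ generates a semifinite von Neumann algebra. There is a bijection between the KMS$_1$ states of $\alpha^r$ and those of $\alpha^{r'}$ which preserves the quasi-equivalence class of the GNS representation, and hence preserves extremality.
\end{prop}

\begin{proof}
Define $N:\Omega\to[0,\infty]^k$ by $N(A)_d=\sup_{g\in A}(-c(g)_d)$. Its coordinates are lower semicontinuous, $N(P-p)=c(p)$, and $N(A-g)=N(A)+c(g)$. Let $\phi$ be a KMS$_1$ state of $\alpha^r$ with measure $\mu$. For $n\in\NN^k$, consider the open set $U_n:=\{A:N(A)_d>n_d-1\text{ for all }d\}$. If $P-p\in U_n$, then $g:=\sum_d(K+1-n_d)u_d$ belongs to $P-p$. Thus $U_n\subset\Omega_g$, and~\eqref{tail} gives $\mu(U_n)\leq e^{(K+1)|r|}e^{-r^Tn}$. So $N$ is finite almost everywhere and $e^{(r-r')^TN}$ is integrable.

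Let $M$ be the von Neumann algebra generated by the GNS representation. Then $\phi$ extends to a faithful normal state on $M$ whose centraliser contains $L^\infty(\mu)$, and conjugation by $e^{its^TN}$ extends $\alpha^s_t$ for every $s\in Y$. In particular the modular group of $\phi$ is inner, and $M$ is semifinite. By \cite{PT}, perturbing $\phi$ by the normalisation of the density $e^{(r-r')^TN}$ gives a faithful normal state whose modular group is conjugation by $e^{-it(r')^TN}$. This restricts to a KMS$_1$ state of $\alpha^{r'}$ which is quasi-equivalent to $\phi$. Interchanging $r$ and $r'$ inverts the construction. Finally, a KMS state is extremal if and only if it is a factor state \cite[Theorem~5.3.30]{BR}.
\end{proof}

We now introduce the monoids that we will use. A \emph{height function} is a map $F:H\to[0,\infty)^k$ such that
\[
F(0)=0,\qquad F(x)\in\Gamma_x,\qquad F(x+y)\leq F(x)+F(y)\quad\text{for $x,y\in H$.}
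\]
In the coordinates~\eqref{coords}, the set $P_F:=\{(h,v)\in G:v\geq F(h)\}$ is a monoid which contains the $u_d$ and maps onto $H$. It is therefore admissible.

For $x\in H$, we set $F_x(h):=F(x+h)-F(x)$. This lies in the finite set $\{v\in\Gamma_h:-F(-h)\leq v\leq F(h)\}$. So the pointwise closure $X$ of $\{F_x:x\in H\}$ is compact, and each evaluation $\xi\mapsto\xi(h)$ is locally constant. This is Gromov's horofunction compactification. The group $H$ acts on $X$ by
\begin{equation}\label{cocycle}
(h\cdot\xi)(y)=\xi(h+y)-\xi(h),
\end{equation}
and $h\cdot F_x=F_{x+h}$. A probability measure $m$ on $X$ is \emph{$r$-conformal} if
\begin{equation}\label{conformal}
m(h\cdot B)=\int_Be^{-r^T\xi(h)}\,dm(\xi)
\end{equation}
for all $h\in H$ and Borel $B\subset X$. It is \emph{free} if $m\{\xi:h\cdot\xi=\xi\}=0$ for all $h\neq0$. The set $\Conf(F)$ of pairs $(r,m)$ with $m$ $r$-conformal is closed in the product of $Y$ and the space of probability measures, and hence is proper over $Y$.

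\begin{prop}\label{reduce}
Suppose that $F$ is a height function and that, for every $r\in Y$, every $r$-conformal measure is free. Then $\KMS(P_F,\sigma)\cong\Conf(F)$ for every cocycle $\sigma$, and every state in $\KMS(P_F,\sigma)$ factors through $E$.
\end{prop}

\begin{proof}
For $\xi\in X$ and $n\in(\NN\cup\{\infty\})^k$, let $A(\xi,n):=\{(h,v)\in G:v\geq\xi(h)-n\}$. This is continuous in $(\xi,n)$, and $P_F-(x,F(x)+n)=A(F_x,n)$ for $n\in\NN^k$. So the range of $A$ is $\Omega$. We recover $n$ from the elements of $A(\xi,n)$ with $h=0$, and when $n$ is finite we then recover $\xi$. Thus $A$ identifies each $X\times\{n\}$, $n\in\NN^k$, with a clopen subset of $\Omega$. If $n_d=\infty$, then $A(\xi,n)\in\Omega_{-Nu_d}$ for all $N$. So by~\eqref{tail}, every $r$-scaling measure is concentrated on $X\times\NN^k$.

For $(h,v)\in A(\xi,n)$ we have
\begin{equation}\label{translate}
A(\xi,n)-(h,v)=A(h\cdot\xi,\,n+v-\xi(h)).
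\end{equation}
Taking $h=0$ shows that an $r$-scaling measure has the form
\[
\mu=m\times\Big(\prod_{d=1}^k(1-e^{-r_d})\sum_{n\in\NN^k}e^{-r^Tn}\delta_n\Big)
\]
for a probability measure $m$ on $X$. Applying~\eqref{translate} on the clopen sets where $\xi(h)$ is constant shows that such a product is $r$-scaling if and only if $m$ is $r$-conformal. Since $m$ is free, \eqref{translate} also shows that $\mu$ satisfies the last hypothesis of Lemma~\ref{renault}. Thus $(r,\phi)\mapsto(r,m)$ is a bijection. It is continuous and affine on fibres because $m$ is $\prod_d(1-e^{-r_d})^{-1}$ times the restriction of $\phi$ to $C(X\times\{0\})$.
\end{proof}

\section{Approximating a simplex bundle}\label{sec:bundle}

Lazar and Lindenstrauss proved that every metrisable Choquet simplex is the inverse limit of a sequence of finite-dimensional simplices with surjective affine connecting maps \cite{LL}. We need a version of this for bundles.

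For a finite set $J$, we write $\Delta(J)$ for the simplex of probability vectors, with the $\ell^1$-norm. A \emph{stochastic system} consists of finite sets $J_s$, $s\geq1$, and continuous functions $Q_s$ from $Y$ to the $J_s\times J_{s+1}$ matrices with columns in $\Delta(J_s)$. Each $Q_s(r)$ is an $\ell^1$-contraction. A \emph{thread} at $r$ is a sequence $v_s\in\Delta(J_s)$ such that $v_s=Q_s(r)v_{s+1}$ for all $s$.

We say that the system \emph{approximates} a proper simplex bundle $(\Sigma,\pi)$ if there are continuous maps $p_s:\Sigma\to\Delta(J_s)$, affine on fibres, such that:
\begin{enumerate}
\item[(A1)] $\sum_s\sup_{\pi(x)\in C}\|p_s(x)-Q_s(\pi(x))p_{s+1}(x)\|<\infty$ for every compact $C\subset Y$;
\item[(A2)] if $\pi(x)=\pi(x')$ and $\|p_s(x)-p_s(x')\|\to0$, then $x=x'$;
\item[(A3)] for every thread $(v_s)$ at $r$, there exists $x\in\Sigma_r$ such that $\|p_s(x)-v_s\|\to0$.
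\end{enumerate}

\begin{lemma}\label{intertwine}
Two proper simplex bundles which are approximated by the same stochastic system are isomorphic.
\end{lemma}

\begin{proof}
By (A1), the limits
\[
\Phi_s(x):=\lim_{s'\to\infty}Q_s(\pi(x))\cdots Q_{s'-1}(\pi(x))p_{s'}(x)
\]
exist uniformly over compact subsets of $Y$. They form a thread at $\pi(x)$, and $\|\Phi_s(x)-p_s(x)\|\to0$. Because the $Q_s(r)$ are contractions, two threads at $r$ whose distance tends to $0$ are equal. So by (A2) and (A3), $x\mapsto(\pi(x),(\Phi_s(x))_s)$ is a continuous bijection, affine on fibres, onto the closed subset of $Y\times\prod_s\Delta(J_s)$ formed by all threads. It is therefore a homeomorphism, and its range depends only on the system.
\end{proof}

\begin{lemma}\label{factor}
Let $(\Sigma,\pi)$ be a proper simplex bundle with nonempty fibres. Let $\FF\subset\Aff(\Sigma)$ be finite, $C\subset Y$ compact and nonempty, and $\varepsilon>0$. Then there are a finite set $J$, nonnegative $f_i\in\Aff(\Sigma)$ with $\sum_{i\in J}f_i=1$, and uniformly continuous maps $\lambda_i$ from $Y$ to the probability measures on a fixed finite subset of $\Sigma$, such that
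\begin{enumerate}
\item[(a)] for $r\in C$, $\lambda_i(r)$ is supported in $\{x:|\pi(x)-r|<\varepsilon\}$; and
\item[(b)] $\big|a(x)-\sum_if_i(x)\,\lambda_i(\pi(x))(a)\big|<\varepsilon$ for $a\in\FF$ and $x\in\pi^{-1}(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r\in C$. The Lazar--Lindenstrauss theorem gives a continuous affine surjection of $\Sigma_r$ onto a finite-dimensional simplex through which the elements of $\FF$ approximately factor. Let $f_b$ be its barycentric coordinates, and let $x_b\in\Sigma_r$ be lifts of the vertices. If the approximation is good enough, then
\begin{equation}\label{local}
\Big|a-\sum_ba(x_b)f_b\Big|<\varepsilon\quad\text{for $a\in\FF$}
\end{equation}
on $\Sigma_r$. The restriction of $\Aff(\Sigma)$ to $\Sigma_r$ contains the constants and separates points, so it is dense in the continuous affine functions on $\Sigma_r$. After a small perturbation, we may therefore assume that the $f_b$ belong to $\Aff(\Sigma)$, have sum $1$, and are strictly positive on $\Sigma_r$. Since $\pi$ is proper, positivity and~\eqref{local} persist over an open neighbourhood $U$ of $r$, which we take inside the $\varepsilon$-ball about $r$.

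Cover $C$ by finitely many such sets $U_l$, $l\geq1$, with data $f^l_b$ and $x^l_b$. Choose $\chi_l,\rho_l\in C_c(U_l,[0,1])$ such that $\rho_l=1$ on the support of $\chi_l$, and such that $\chi_0:=1-\sum_{l\geq1}\chi_l$ is nonnegative and vanishes on $C$. Put
\[
\lambda(r):=\chi_0(r)\delta_{x^1_1}+\sum_{l\geq1}\chi_l(r)\delta_{x^l_1}.
\]
We take one index with function $\chi_0\circ\pi$ and measures $\lambda(r)$, and indices $(l,b)$ with
\[
f_{l,b}:=(\chi_l\circ\pi)f^l_b,\qquad\lambda_{l,b}(r):=\rho_l(r)\delta_{x^l_b}+(1-\rho_l(r))\lambda(r).
\]
For $r\in C$ these measures only involve points $x^l_b$ with $r\in U_l$, which gives (a). The sum in (b) is $\sum_l\chi_l(\pi(x))\sum_bf^l_b(x)a(x^l_b)$, so (b) follows from~\eqref{local}.
\end{proof}

We write $Y_s:=[(s+1)^{-1},s+1]^k$.

\begin{prop}\label{system}
Every proper simplex bundle with nonempty fibres is approximated by a stochastic system. We may assume that $|J_s|\geq3$, and that $J_s$ has an element $0$ for which the corresponding row of $Q_s$ vanishes.
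\end{prop}

\begin{proof}
By second countability, there is a sequence $a_1,a_2,\dots$ in $\Aff(\Sigma)$ which separates points. We obtain $J_s$, $f_{s,i}$ and $\lambda_{s,i}$ inductively by applying Lemma~\ref{factor} to
\[
\FF_s:=\{a_1,\dots,a_s\}\cup\{f_{s',i}:s'<s,\ i\in J_{s'}\},
\]
the set $Y_s$, and a number $\varepsilon_s\leq2^{-s}$. For $s>1$ we take $\varepsilon_s$ so small that $\varepsilon_s|J_{s'}|\leq2^{-s}$ for $s'<s$, and
\begin{equation}\label{modulus}
|\lambda_{s-1,i}(r)(a)-\lambda_{s-1,i}(r')(a)|\leq\varepsilon_{s-1}\quad\text{for $a\in\FF_{s-1}$ and $|r-r'|<\varepsilon_s$.}
\end{equation}
At each stage we add two indices, one of them called $0$, which have $f_{s,i}=0$ and copy one of the other maps $\lambda_{s,i}$. We define
\[
p_s(x)_i:=f_{s,i}(x),\qquad Q_s(r)_{ij}:=\lambda_{s+1,j}(r)(f_{s,i}).
\]
Then Lemma~\ref{factor}(b), applied to $f_{s,i}\in\FF_{s+1}$, gives (A1).

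Fix $r\in Y$, and choose $s_0$ such that $Y_{s_0}$ contains the ball of radius $2^{-s_0}$ about $r$. For $s\geq s_0$, the measures $\lambda_{s,i}(r)$ are supported in the compact set $\pi^{-1}(Y_{s_0})$. For $x,x'\in\Sigma_r$ and $s\geq\max\{l,s_0\}$, we have
\[
|a_l(x)-a_l(x')|\leq2\varepsilon_s+\|p_s(x)-p_s(x')\|\sup_{\pi^{-1}(Y_{s_0})}|a_l|,
\]
and (A2) follows.

For (A3), let $(v_s)$ be a thread at $r$, and set $\nu_s:=\sum_iv_{s,i}\lambda_{s,i}(r)$. Then $\nu_{s+1}(f_{s,i})=v_{s,i}$, and hence
\[
\nu_s(a)=\int\sum_if_{s,i}(x)\,\lambda_{s,i}(r)(a)\,d\nu_{s+1}(x).
\]
So Lemma~\ref{factor} and~\eqref{modulus} give $|\nu_s(a)-\nu_{s+1}(a)|\leq2\varepsilon_s$ for $a\in\FF_s$ and $s\geq s_0$. A weak* cluster point of $(\nu_s)$ is a probability measure on $\Sigma_r$. Its barycentre $x$ satisfies
\[
\|p_s(x)-v_s\|\leq|J_s|\sum_{s'>s}2\varepsilon_{s'}\leq2^{1-s}\quad\text{for $s\geq s_0$.}\qedhere
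\]
\end{proof}

\section{Monoids built from tilings}\label{sec:tile}

From now on we assume that $H$ is infinite. We first need a supply of tiles. The following lemma is a form of the congruent monotileability of abelian groups \cite{CC}.

\begin{lemma}\label{boxes}
There is a family of finite subsets of $H$, called boxes, such that $\{0\}$ is a box, every box contains $0$, and the following holds. For every box $T$, finite $K\subset H$ and $\varepsilon>0$, there are a box $T'\supset K$ and a finite set $S\ni0$ such that
\[
T'=\bigsqcup_{t\in S}(t+T)\quad\text{and}\quad|\{t\in S:t+K\not\subset T'\}|\leq\varepsilon|S|.
\]
\end{lemma}

\begin{proof}
Enumerate $H$ as $h_1,h_2,\dots$, let $H_N$ be the subgroup generated by $h_1,\dots,h_N$, and set $m_i:=[H_i:H_{i-1}]$. Every element of $H$ is uniquely a finite sum $\sum_ia_ih_i$ with $0\leq a_i<m_i$ if $m_i$ is finite, and $a_i\in\ZZ$ otherwise. The box $B(N,l)$ consists of the elements of $H_N$ such that $|a_i|<3^l/2$ whenever $m_i=\infty$. Using balanced ternary expansions, we see that for $N'\geq N$ and $l'\geq l$, the box $B(N',l')$ is a disjoint union of translates of $B(N,l)$, one of which is $B(N,l)$ itself.

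Given $T=B(N,l)$, fix $N'\geq N$ with $K\subset H_{N'}$. The $h_i$ with $i\leq N'$ and $m_i=\infty$ are a basis for a free abelian subgroup of finite index in $H_{N'}$, and $B(N',l')$ is the sum of a fixed transversal and a cube in that subgroup. So as $l'\to\infty$, these boxes exhaust $H_{N'}$ and form a F{\o}lner sequence for it. For large $l'$, the box $T'=B(N',l')$ contains $K$, and at most $\varepsilon|T'|/|T|=\varepsilon|S|$ of its points $x$ have $x+K\not\subset T'$. Since $S\subset T'$, this suffices.
\end{proof}

A \emph{scheme} starts from $T_0=\{0\}$ and $I_0=\{0,1,2\}$. Its $n$th \emph{step}, for $n\geq0$, consists of a box $T_{n+1}=\bigsqcup_{t\in S_n}(t+T_n)$, a finite set $I_{n+1}\ni0$ of \emph{types}, and maps
\[
\tau_{n,j}:S_n\to I_n,\qquad w_{n,j}:S_n\to\{0,1\}^k\qquad(j\in I_{n+1}).
\]
We call the elements of $S_n^\circ:=\{t\in S_n:t+T_n+T_n-T_n\subset T_{n+1}\}$ \emph{interior}. We require that $\bigcup_nT_n=H$, and that for all $n$:
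\begin{enumerate}
\item[(S1)] $0\in S_n^\circ$, $|S_n|\geq n$ and $|S_n\setminus S_n^\circ|\leq e^{-n^2}|S_n|$;
\item[(S2)] the maps $\tau_{n,j}$, $j\in I_{n+1}$, are distinct and surjective, $\tau_{n,j}^{-1}(0)=\{0\}$, and $w_{n,j}(0)=0$.
\end{enumerate}
Informally, a tile of type $j$ is made of smaller tiles, and the one in position $t$ has type $\tau_{n,j}(t)$ and is raised by $w_{n,j}(t)$. The type $0$ marks the centre.

We fix a scheme for the rest of this section and the next. Every $x\in H$ is uniquely a finite sum $\sum_nt_n(x)$ with $t_n(x)\in S_n$. We put $z_n(x):=\sum_{l\geq n}t_l(x)$, and call $z_n(x)+T_n$ the \emph{$n$-tile} of $x$ and $z_n(x)$ its \emph{centre}. The $n$-tiles partition $H$. We also put $\lev(x):=\min\{n:x\in T_n\}$. Since $0\in S_n^\circ$ for all $n$, we have
\begin{equation}\label{lev}
\lev(x\pm y)\leq\max\{\lev(x),\lev(y)\}+1.
\end{equation}
The function $\lev$ is constant on every $n$-tile other than $T_n$, because each $T_l$ with $l\geq n$ is a union of $n$-tiles.

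For $v\in\RR^k$ and $h\in H$, let $\up{v}{h}$ be the least element of $\Gamma_h$ which dominates $v$. Then $\up{v}{h}-v\in[0,1)^k$, and
\begin{equation}\label{round}
\up{v+v'}{z+h}=v+\up{v'}{h}\quad\text{whenever $v\in\Gamma_z$.}
\end{equation}
We define the \emph{type} $i_n(x)\in I_n$ and the \emph{base} $b_n(x)\in[0,\infty)^k$ by downward recursion. Both are $0$ for $n\geq\lev(x)$. With $j=i_{n+1}(x)$ and $t=t_n(x)$, we set
\begin{equation}\label{recursion}
i_n(x):=\tau_{n,j}(t),\qquad
b_n(x):=\begin{cases}\up{b_{n+1}(x)}{z_{n+1}(x)}+w_{n,j}(t)&\text{if $t\in S_n^\circ$,}\\ b_{n+1}(x)&\text{otherwise.}\end{cases}
\end{equation}
By (S2), these formulas also hold for $n\geq\lev(x)$. Both $i_n$ and $b_n$ are constant on $n$-tiles, and $b_n-b_{n+1}$ takes values in $[0,2]^k$. Finally, we define $F(0):=0$ and
\begin{equation}\label{defF}
F(x):=\up{b_0(x)}{x}+\big(2\lev(x)+20\,i_0(x)+45\big)\one\quad\text{for $x\neq0$.}
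\end{equation}
Then $F(x)\in\Gamma_x$, and
\begin{equation}\label{sizeF}
(2\lev(x)+45)\one\leq F(x)\leq(4\lev(x)+86)\one\quad\text{for $x\neq0$.}
\end{equation}

\begin{remark}
In~\eqref{defF}, the term $b_0$ will carry the phase diagram, the term $2\lev+45$ makes $F$ subadditive, and the term $20\,i_0$ lets us read the tiling from $F$. The rounding in~\eqref{recursion} makes the interior of a tile look the same wherever the tile is placed. When $c(G)=\ZZ^k$, as for $G=\ZZ^2$ in Example~\ref{ex:solenoid}, all the rounding can be ignored.
\end{remark}

\begin{lemma}\label{subadd}
For $x\in H$ and $y\in T_n$, we have $\|b_0(x+y)-b_0(x)\|_\infty\leq2n+2$. The function $F$ is a height function.
\end{lemma}

\begin{proof}
Let $N$ be least such that $x$ and $x+y$ have the same $N$-tile, so that $b_N(x)=b_N(x+y)$. For $n\leq l\leq N-2$, the two points lie in different $(l+1)$-tiles and differ by an element of $T_l$. Hence neither $t_l(x)$ nor $t_l(x+y)$ is interior, and $b_l=b_{l+1}$ at both points. Among the $l<N$, this leaves only $l<n$ and $l=N-1$. So $b_0-b_N$ lies in $[0,2n+2]^k$ at both points, which gives the first assertion.

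For subadditivity, we may assume that $x$, $y$ and $x+y$ are nonzero and that $n:=\lev(y)\leq\lev(x)$. The first assertion, \eqref{lev} and~\eqref{sizeF} give
\[
F(x+y)-F(x)\leq\big((2n+2)+1+2+40\big)\one=(2n+45)\one\leq F(y).\qedhere
\]
\end{proof}

\begin{lemma}\label{read}
For each $n$, there are finite sets $K_n,K_n'\subset H$ such that, for $x\notin K_n'$, the restriction $F_x|_{K_n}$ determines $t_0(x),\dots,t_{n-1}(x)$ and $i_n(x)$.
\end{lemma}

\begin{proof}
Suppose that $x\notin T_3$ and $y\in T_1-T_1\subset T_2$. Then $|\lev(x+y)-\lev(x)|\leq1$ by~\eqref{lev}. By Lemma~\ref{subadd}, the first coordinate of $F_x(y)$ differs from $20(i_0(x+y)-i_0(x))$ by at most $6+1+2<10$. So $F_x(y)$ determines $i_0(x)-i_0(x+y)$. The largest of these differences is $i_0(x)$, since $i_0$ vanishes at $z_1(x)\in x-T_1$. This proves the case $n=0$.

Assume the result for $n$. By~\eqref{cocycle}, for all $x$ outside a finite set, a fixed finite part of $F_x$ tells us which points $x+y$ with $y\in T_{n+1}-T_{n+1}$ are centres of $n$-tiles, and tells us the types of those tiles. By (S2), the centres of the $(n+1)$-tiles are exactly the centres of the $n$-tiles of type $0$. Just one of them lies in $x-T_{n+1}$, namely $z_{n+1}(x)$. So we know $x-z_{n+1}(x)$, and hence $t_0(x),\dots,t_n(x)$. We also know the map $t\mapsto i_n(z_{n+1}(x)+t)$ on $S_n$, and by (S2) this determines $i_{n+1}(x)$.
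\end{proof}

Let $X_\infty\subset X$ be the set of limits of sequences $F_x$ in which $x$ eventually leaves every finite set. It is closed and $H$-invariant, and $X\setminus X_\infty\subset\{F_x:x\in H\}$. By Lemma~\ref{read}, $t_n(x)$ and $i_n(x)$ are eventually constant along such a sequence, and their eventual values define continuous functions $t_n$ and $i_n$ on $X_\infty$. For $i\in I_n$, we consider the clopen subset
\[
X_{n,i}:=\{\xi\in X_\infty:t_0(\xi)=\dots=t_{n-1}(\xi)=0,\ i_n(\xi)=i\}.
\]
It is nonempty because every $(n+1)$-tile contains an $n$-tile of type $i$. Since $h\cdot F_x=F_{x+h}$, the partitions of $H$ into tiles give clopen partitions
\begin{equation}\label{towers}
X_\infty=\bigsqcup_{i\in I_n}\bigsqcup_{h\in T_n}h\cdot X_{n,i},\qquad
X_{n,i}=\bigsqcup_{j\in I_{n+1}}\ \bigsqcup_{t\in\tau_{n,j}^{-1}(i)}t\cdot X_{n+1,j}.
\end{equation}
On $h\cdot X_{n,i}$ we have $i_n=i$ and $t_0+\dots+t_{n-1}=h$.

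\begin{lemma}\label{rigid}
\begin{enumerate}
\item[(a)] For $\xi\in X_{n,i}$ and $h\in T_n$, we have $\|\xi(h)\|_\infty\leq2n+41$.
\item[(b)] For $\xi\in X_{n+1,j}$ and $h\in S_n^\circ+T_n$, the value $\xi(h)$ depends only on $j$, $h$ and steps $0,\dots,n$ of the scheme.
\item[(c)] For $n\geq1$, $\xi\in X_{n+1,j}$ and $t\in S_n^\circ$, we have $\xi(t)=w_{n,j}(t)+\up{0}{t}$.
\item[(d)] Suppose that $n\geq2$, $\xi,\xi'\in X_{n,i}$ and $h\in S_{n-1}^\circ+S_{n-2}^\circ+T_{n-2}$. Then $\xi(h)=\xi'(h)$, and $h\cdot\xi$ agrees with $h\cdot\xi'$ on $T_{n-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\xi\in X_{n,i}$ agrees on $T_n$ with $F_z$, for the centre $z\neq0$ of some $n$-tile of type $i$. On that tile, $\lev$ and $b_n$ are constant and $b_0-b_n\in[0,2n]^k$. So (a) follows from~\eqref{defF}.

For (b), let $z\neq0$ be the centre of an $(n+1)$-tile of type $j$, and put $v:=\up{b_{n+1}(z)}{z}\in\Gamma_z$. Suppose that $t\in S_n^\circ$, $h\in t+T_n$ and $x=z+h$. Then $b_n(x)-v=w_{n,j}(t)$, and the types $i_l(x)$ for $l\leq n$ are determined by $j$ and $h$. By~\eqref{round} and downward induction in~\eqref{recursion}, so are the vectors $b_l(x)-v$ for $l\leq n$, and so is $\up{b_0(x)}{x}-v$. This applies in particular to $h=0$. Since $\lev(x)=\lev(z)$, subtracting gives (b).

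If $n\geq1$ and $h=t$, then $t_l(x)=0$ for $l<n$. So $i_0(x)=0$ and
\[
\up{b_0(x)}{x}=\up{b_n(x)}{z+t}=v+w_{n,j}(t)+\up{0}{t}.
\]
For $t=0$ this is $v$, and (c) follows. In (d) we have $h+T_{n-2}\subset S_{n-1}^\circ+T_{n-1}$, so (d) follows from (b) and~\eqref{cocycle}.
\end{proof}

\section{The conformal measures of a scheme}\label{sec:gibbs}

We fix $r\in Y$. For $\xi\in\bigcup_iX_{n,i}$, let $\gamma_n(\xi)$ be the probability measure proportional to
\[
\sum_{h\in T_n}e^{-r^T\xi(h)}\delta_{h\cdot\xi}.
\]
We say that a probability measure $m$ on $X_\infty$ is \emph{$n$-Gibbs} if~\eqref{conformal} holds for all $h\in T_n$ and Borel $B\subset\bigcup_iX_{n,i}$. By~\eqref{towers}, this says that $m$ is an average of the measures $\gamma_n(\xi)$. The $n$-Gibbs measures form a weak* closed set. By~\eqref{towers} and the identity $\xi(t+h)=\xi(t)+(t\cdot\xi)(h)$, every $(n+1)$-Gibbs measure is $n$-Gibbs.

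Lemma~\ref{rigid}(a) shows that the masses of two atoms of $\gamma_{n+1}(\xi)$ differ by a factor of at most $e^{2|r|(2n+43)}$. So if $m$ is $(n+1)$-Gibbs and $B_j\subset S_n$ satisfy $|B_j|\leq\delta|S_n|$ for $j\in I_{n+1}$, then
\begin{equation}\label{small}
m\{\xi:t_n(\xi)\in B_{i_{n+1}(\xi)}\}\leq\delta e^{2|r|(2n+43)}.
\end{equation}
In particular, by (S1), every $N$-Gibbs measure $m$ satisfies
\begin{equation}\label{collar}
m\{\xi:t_l(\xi)\notin S_l^\circ\text{ for some }n\leq l<N\}\leq\theta_n(r):=\sum_{l\geq n}e^{-l^2+2|r|(2l+43)}.
\end{equation}
We have $\sum_n\sup_{r\in C}\theta_n(r)<\infty$ for every compact $C\subset Y$.

\begin{prop}\label{gibbs}
A probability measure on $X$ is $r$-conformal if and only if it is supported on $X_\infty$ and is $n$-Gibbs for every $n$. Every such measure is free.
\end{prop}

\begin{proof}
Suppose that $m$ is $r$-conformal. The functions $F_x$ are distinct, because the first coordinate of $F_x$ attains its minimum only at $-x$. We have $m\{F_x\}=e^{-r^TF(x)}m\{F_0\}$. By~\eqref{sizeF} and (S1),
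\[
\sum_{x\in T_n}e^{-r^TF(x)}\geq(n-1)!\,e^{-|r|(4n+86)}\to\infty.
\]
So $m\{F_x\}=0$ for all $x$. Thus $m$ is supported on $X_\infty$, and is then $n$-Gibbs for all $n$.

Conversely, suppose that $m$ is $n$-Gibbs for all $n$, and fix $h\in H$. Let $D_n(h)$ be the set of $\xi\in X_\infty$ with $t_0(\xi)+\dots+t_{n-1}(\xi)+h\in T_n$. These sets increase with $n$, and $h\cdot D_n(h)=D_n(-h)$. If $h\in T_n$, then $D_{n+1}(h)$ contains every $\xi$ for which $t_n(\xi)$ is interior. So $m(D_n(h))\to1$ by~\eqref{collar}, and similarly $m(D_n(-h))\to1$. The $n$-Gibbs property and~\eqref{cocycle} give~\eqref{conformal} for $B\subset D_n(h)$, and letting $n\to\infty$ gives it for all $B$. Finally, on $D_n(h)$ the action of $h$ adds $h$ to $t_0+\dots+t_{n-1}$, so it has no fixed points there if $h\neq0$.
\end{proof}

The next lemma says that the distributions of the types determine the measure.

\begin{lemma}\label{determine}
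Suppose that $m$ and $m'$ are $r$-conformal and that
\[
\liminf_{n\to\infty}\sum_{i\in I_n}|m\{i_n=i\}-m'\{i_n=i\}|=0.
\]
Then $m=m'$.
\end{lemma}

\begin{proof}
Suppose that $f\in C(X)$ depends only on $\xi|_{T_N}$ and that $\|f\|\leq1$. Take $n\geq N+2$ and $\xi,\xi'\in X_{n,i}$. Condition $\gamma_n(\xi)$ and $\gamma_n(\xi')$ on the event that $t_{n-1}$ and $t_{n-2}$ are interior. By~\eqref{collar}, this changes each measure by at most $2\theta_{n-2}(r)$ in norm. By Lemma~\ref{rigid}(d), $f$ has the same integral against the two conditioned measures. Thus $|\gamma_n(\xi)(f)-\gamma_n(\xi')(f)|\leq4\theta_{n-2}(r)$. Since $m$ and $m'$ are $n$-Gibbs,
\[
|m(f)-m'(f)|\leq8\theta_{n-2}(r)+\sum_{i\in I_n}|m\{i_n=i\}-m'\{i_n=i\}|.
\]
So $m(f)=m'(f)$, and such functions span a dense subspace of $C(X)$.
\end{proof}

It remains to compare the distributions of the types at different levels. For $n\geq1$, we define an $I_n\times I_{n+1}$ matrix $M_n(r)$ and a diagonal $I_n\times I_n$ matrix $Z_n(r)$ by
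\[
M_n(r)_{ij}:=\sum_{t\in S_n^\circ,\ \tau_{n,j}(t)=i}e^{-r^T(w_{n,j}(t)+\up{0}{t})},\qquad
Z_n(r)_{ii}:=\sum_{h\in S_{n-1}^\circ+T_{n-1}}e^{-r^T\xi(h)},
\]
where $\xi\in X_{n,i}$. By Lemma~\ref{rigid}(b), $Z_n$ depends only on steps $0,\dots,n-1$ of the scheme. For a nonnegative matrix $B$ with nonzero columns, we write $[B]$ for the matrix obtained by dividing each column by its sum.

\begin{lemma}\label{transfer}
Suppose that $1\leq n<N$ and $\xi\in X_{N,j}$. Then the distribution of $i_n$ under $\gamma_N(\xi)$ is within $2\theta_{n-1}(r)$ of the $j$th column of $[Z_n(r)M_n(r)\cdots M_{N-1}(r)]$.
\end{lemma}

\begin{proof}
Condition $\gamma_N(\xi)$ on the event that $t_l$ is interior for $n-1\leq l<N$. By~\eqref{collar}, this changes it by at most $2\theta_{n-1}(r)$. The remaining atoms correspond to the sums $t_{N-1}+\dots+t_n+h$ with $t_l\in S_l^\circ$ and $h\in S_{n-1}^\circ+T_{n-1}$. For such a sum, put $j_N:=j$ and $j_l:=\tau_{l,j_{l+1}}(t_l)$. Then~\eqref{cocycle}, \eqref{towers} and Lemma~\ref{rigid}(c) give
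\[
\xi(t_{N-1}+\dots+t_n+h)=\sum_{l=n}^{N-1}\big(w_{l,j_{l+1}}(t_l)+\up{0}{t_l}\big)+\xi'(h),
\]
where $\xi':=(t_{N-1}+\dots+t_n)\cdot\xi\in X_{n,j_n}$. So the total weight of the atoms with $j_n=i$ is the $(i,j)$ entry of $Z_n(r)M_n(r)\cdots M_{N-1}(r)$.
\end{proof}

\section{Realising a phase diagram}\label{sec:proof}

We now choose the scheme so that the matrices in Lemma~\ref{transfer} follow a given stochastic system. We start with a single step.

\begin{lemma}\label{step}
Suppose that steps $0,\dots,n-1$ have been chosen and that $|I_n|\geq3$. Let $I_{n+1}\ni0$ be finite, and for $j\in I_{n+1}$ let $a_j$ be a probability vector on $I_n\times\{0,1\}^k$ which vanishes on $\{0\}\times\{0,1\}^k$. Let $K\subset H$ be finite, let $0<\delta\leq e^{-n^2}$, and partition $[0,1)^k$ into finitely many cubes $C$ of side at most $\delta$. Then we can choose step $n$ so that \textnormal{(S1)} and \textnormal{(S2)} hold, $K\subset T_{n+1}$, and for every $j$
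\begin{equation}\label{counts}
\sum_{C,i,w}\Big|\,\big|\{t\in S_n^\circ\cap S_{n,C}:\tau_{n,j}(t)=i,\ w_{n,j}(t)=w\}\big|-a_j(i,w)|S_{n,C}|\,\Big|\leq\delta|S_n|,
\end{equation}
where $S_{n,C}:=\{t\in S_n:\up{0}{t}\in C\}$. If $n\geq1$, there is then a function $\kappa_n:Y\to(0,\infty)$ such that
\begin{equation}\label{ideal}
\Big|\kappa_n(r)^{-1}M_n(r)_{ij}-\sum_wa_j(i,w)e^{-r^Tw}\Big|\leq(1+2|r|)e^{|r|}\delta.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{boxes} with $\varepsilon=\delta/2$ and a finite set containing $K$ and $T_n+T_n-T_n$. By enlarging that set we can make $|S_n|$ as large as we wish, and then (S1) holds. For each $j$ and $C$, label the points of $S_{n,C}$ by pairs $(i,w)$ in the support of $a_j$, so that the number of points with label $(i,w)$ is within $1$ of $a_j(i,w)|S_{n,C}|$.

To secure (S2), we change a few labels. We give $0$ the label $(0,0)$, and use $|I_n|-1$ other points to display every nonzero type. We then fix distinct nonzero $i,i'\in I_n$ and further distinct points $t^{j'}$ for $j'\in I_{n+1}$. We set $\tau_{n,j}(t^{j'})=i$ if $j'=j$, and $\tau_{n,j}(t^{j'})=i'$ otherwise. The rounding and these changes contribute to~\eqref{counts} an amount which is bounded independently of $|S_n|$, and the points which are not interior contribute at most $\delta|S_n|/2$. So~\eqref{counts} holds when $|S_n|$ is large.

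Put $\kappa_n(r):=\sum_{t\in S_n}e^{-r^T\up{0}{t}}\geq e^{-|r|}|S_n|$. Replacing each $\up{0}{t}$ by a fixed point of its cube changes $M_n(r)_{ij}$ and $\kappa_n(r)$ by at most $|r|\delta|S_n|$. So~\eqref{counts} gives
\[
\Big|M_n(r)_{ij}-\kappa_n(r)\sum_wa_j(i,w)e^{-r^Tw}\Big|\leq(1+2|r|)\delta|S_n|,
\]
and~\eqref{ideal} follows.
\end{proof}

Thus one step gives matrices of degree at most one in each $e^{-r_d}$. Several steps give polynomials with nonnegative coefficients, and after normalisation these are enough.

\begin{prop}\label{choose}
Let $(J_s,Q_s)$ be a stochastic system as in Proposition~\ref{system}, and let $\omega:H\to[0,\infty)$ have finite sublevel sets. Then there are a scheme and integers $1=n_1<n_2<\cdots$ such that:
\begin{enumerate}
\item[(a)] $\{x:\omega(x)\leq4(n+1)\}\subset T_n$ for $n\geq1$;
\item[(b)] $I_{n_s}=J_s$, and for $r\in Y_s$, each column of $[Z_{n_s}(r)M_{n_s}(r)\cdots M_{n_{s+1}-1}(r)]$ is within $2^{-s}$ of the corresponding column of $Q_s(r)$;
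\item[(c)] each step $n=n_{s+1}-1$ satisfies~\eqref{counts} with $\delta\leq e^{-n^2}$ and with vectors $a_j(i,w)$ which do not depend on $w$.
\end{enumerate}
\end{prop}

\begin{proof}
We obtain every step from Lemma~\ref{step}, choosing $K$ so that (a) holds. This also ensures that $\bigcup_nT_n=H$. For step $0$ we take $I_1=J_1$ and any admissible choice of the vectors $a_j$. Suppose that we have chosen the steps before $n=n_s$, so that $I_n=J_s$ and $Z_n$ is known. Put $J:=J_s\setminus\{0\}$.

The functions $r\mapsto Q_s(r)_{ij}/Z_n(r)_{ii}$ are continuous and nonnegative on $Y_s$. We write them in the variables $x_d=e^{-r_d}/(1+e^{-r_d})$, and extend them to continuous nonnegative functions on $[0,1]^k$. They are then uniform limits of their Bernstein polynomials, which are nonnegative combinations of the functions
\[
\prod_{d=1}^kx_d^{v_d}(1-x_d)^{N-v_d}=e^{-r^Tv}\prod_{d=1}^k(1+e^{-r_d})^{-N}\qquad(v\in\{0,\dots,N\}^k).
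\]
The operation $[\,\cdot\,]$ ignores positive scalar factors in each column. So there are $N\geq1$ and probability vectors $\rho_j$ on $J\times\{0,\dots,N\}^k$, for $j\in J_{s+1}$, with the following property. If
\[
B(r)_{ij}:=\sum_v\rho_j(i,v)e^{-r^Tv}\quad\text{for $i\in J$,}\qquad B(r)_{0j}:=0,
\]
then the columns of $[Z_n(r)B(r)]$ are within $2^{-s-1}$ of those of $Q_s(r)$ for all $r\in Y_s$.

We now factor $B$ into $N+1$ steps. For $1\leq l\leq N$, let $I_{n+l}:=\{0\}\cup(J\times\{0,\dots,l\}^k)$, and identify $I_n$ with the case $l=0$. Let $n_{s+1}:=n+N+1$ and $I_{n+N+1}:=J_{s+1}$. For $1\leq l\leq N$ and $(i,v)\in I_{n+l}$, put $v'_d:=\min\{v_d,l-1\}$, and let $a_{(i,v)}$ be the point mass at
\[
((i,v'),\,v-v')\in I_{n+l-1}\times\{0,1\}^k.
\]
For the type $0\in I_{n+l}$ we copy any one of these vectors. In the last step we take $a_j((i,v),w):=2^{-k}\rho_j(i,v)$, which gives (c).

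Let $A_n(r),\dots,A_{n+N}(r)$ be the corresponding matrices $\big(\sum_wa_j(i,w)e^{-r^Tw}\big)_{ij}$. The column $(i,v)$ of $A_n(r)\cdots A_{n+N-1}(r)$ has one nonzero entry, namely $e^{-r^Tv}$ in row $i$. Hence
\[
A_n(r)\cdots A_{n+N}(r)=\Big(\prod_{d=1}^k\frac{1+e^{-r_d}}{2}\Big)B(r).
\]
By~\eqref{ideal} and compactness of $Y_s$, carrying out these $N+1$ steps with a small enough $\delta$ puts the columns of $[Z_nM_n\cdots M_{n+N}]$ within $2^{-s-1}$ of those of $[Z_nB]$ on $Y_s$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textnormal{(b)}]
Proposition~\ref{system} gives a stochastic system $(J_s,Q_s)$ which approximates $(\Sigma,\pi)$. Take any $\omega$ with finite sublevel sets, the scheme from Proposition~\ref{choose}, and its height function $F$, and put $P:=P_F$. By Propositions~\ref{reduce} and~\ref{gibbs}, $\KMS(P,\sigma)\cong\Conf(F)$ for every $\sigma$. In particular, $\Conf(F)$ is a proper simplex bundle. By Lemma~\ref{intertwine}, it suffices to show that $(J_s,Q_s)$ approximates it.

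For a probability measure $m$ on $X_\infty$, let $p_s(m)\in\Delta(J_s)$ be the distribution of $i_{n_s}$. This is continuous and affine in $m$. If $r\in Y_s$ and $m$ is $n_{s+1}$-Gibbs for $r$, then Lemma~\ref{transfer} and Proposition~\ref{choose}(b) give
\begin{equation}\label{almost}
\|p_s(m)-Q_s(r)p_{s+1}(m)\|\leq\eta_s(r):=2^{-s}+2\theta_{n_s-1}(r).
\end{equation}
Conformal measures are Gibbs at every level, so (A1) holds. Lemma~\ref{determine} gives (A2).

For (A3), let $(v_s)$ be a thread at $r$. Choose $\xi_{s,i}\in X_{n_s,i}$, and set $m_s:=\sum_iv_{s,i}\gamma_{n_s}(\xi_{s,i})$. Then $p_s(m_s)=v_s$, and $m_s$ is $n$-Gibbs for all $n\leq n_s$. A weak* cluster point $m$ of $(m_s)$ is $n$-Gibbs for every $n$, and hence is $r$-conformal by Proposition~\ref{gibbs}. If $r\in Y_s$ and $s'>s$, then repeated use of~\eqref{almost} gives $\|p_s(m_{s'})-v_s\|\leq\sum_{l\geq s}\eta_l(r)$. The same bound therefore holds for $m$, and it tends to $0$ as $s\to\infty$.
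\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textnormal{(c)}]
We use the same monoid, built with the given $\omega$. If $\lev(x)=n\geq2$, then $x\notin T_{n-1}$, and so $\omega(x)>4n$. Thus~\eqref{sizeF} gives $F(x)\leq(90+\omega(x))\one$ for all $x$, and this is the required inclusion.

Replacing $r$ by $\beta r$, we consider an extremal KMS$_1$ state $\phi=\mu\circ E$ of $\alpha^r$, with conformal measure $m$. The partial action of $G$ on $(\Omega,\mu)$ is essentially free. So the factor generated by $\phi$ is the von Neumann algebra of the ergodic orbit equivalence relation, twisted by $\sigma$, and its Connes invariant is the ratio set of that relation \cite{FM}. The ratio set is unchanged by restriction to $X\times\{0\}$, where by~\eqref{translate} we get the orbit relation of $H$ on $(X,m)$. Its nonzero elements form a group. So it suffices to prove the following for each $d$, each Borel set $B$ with $m(B)>0$, and each $\varepsilon>0$: for a set of $\xi\in B$ of positive measure, there exists $h\in H$ such that $h\cdot\xi\in B$ and $\xi(h)$ is within $\varepsilon$ of $e_d$ or $-e_d$.

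Let $n=n_{s+1}-1$, and let $\delta\leq e^{-n^2}$ be as in Proposition~\ref{choose}(c). For each $j\in I_{n+1}$, we form as many disjoint pairs $\{t,t'\}\subset S_n^\circ$ as possible such that $t$ and $t'$ lie in the same $S_{n,C}$, $\tau_{n,j}(t)=\tau_{n,j}(t')$, and $w_{n,j}(t')-w_{n,j}(t)=\pm e_d$. Since $a_j(i,w)$ does not depend on $w$, \eqref{counts} shows that at most $2\delta|S_n|$ points of $S_n$ are unpaired. Let $D_n$ be the set of points
\[
\xi=(t+h)\cdot\xi_0\quad\text{with $\xi_0\in X_{n+1,j}$, $t$ paired for $j$, and $h\in S_{n-1}^\circ+S_{n-2}^\circ+T_{n-2}$.}
\]
By~\eqref{small} and~\eqref{collar}, $m(D_n)\to1$ as $s\to\infty$. We define an involution $\psi_n$ of $D_n$ by $\psi_n(\xi):=(t'-t)\cdot\xi$, where $t'$ is the partner of $t$. The points $t\cdot\xi_0$ and $t'\cdot\xi_0$ lie in the same $X_{n,i}$. So Lemma~\ref{rigid}(d) shows that $\xi$ and $\psi_n(\xi)$ agree on $T_{n-2}$, and that
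\[
\xi(t'-t)=\xi_0(t'+h)-\xi_0(t+h)=\xi_0(t')-\xi_0(t).
\]
By Lemma~\ref{rigid}(c), this is within $\delta$ of $\pm e_d$ in each coordinate. In particular, the Radon--Nikodym derivative of $\psi_n$ is at most $e^{2|r|}$.

If $B'$ is clopen, then $\psi_n$ preserves $B'\cap D_n$ for large $s$. For those $s$, the set of $\xi\in D_n$ with $1_B(\psi_n(\xi))\neq1_B(\xi)$ has measure at most $(1+e^{2|r|})m(B\triangle B')$. Since $m(B\triangle B')$ can be made arbitrarily small, we deduce that
\[
m\{\xi\in B\cap D_n:\psi_n(\xi)\in B\}\to m(B)>0\quad\text{as $s\to\infty$.}
\]
Thus $e^{-r_d}$ belongs to the ratio set. Since $e^{-r_d}\neq1$, the factor is of type III.
\end{proof}

\begin{remark}
If $c(G)=\ZZ^k$, then all the Radon--Nikodym derivatives lie in the group generated by the $e^{-\beta r_d}$, and so we know the type exactly. It is III$_{e^{-\beta a}}$ if $r_1,\dots,r_k$ generate $a\ZZ$ for some $a>0$, and III$_1$ otherwise.
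\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Fix a metric on the state space. The set of $\beta$ for which the KMS$_\beta$ simplex has diameter at least $1/n$ is closed, so uniqueness fails on an $F_\sigma$ set. Conversely, let $C_n$, $n\in\NN$, be closed in $(0,\infty)$. Let $\Sigma$ consist of the pairs $(\beta,\nu)$ in which $\nu$ is a probability measure on $\NN\cup\{\infty\}$ with $\nu\{n\}=0$ whenever $\beta\notin C_n$. This is a closed condition, so $\Sigma$ is a proper simplex bundle with nonempty fibres. Its fibre over $\beta$ has more than one point exactly when $\beta\in\bigcup_nC_n$. Now apply Theorem~\ref{main}(b).

(b) Let $\Theta$ be the set of sequences $(Q_s)$ in which $Q_s$ is an $s\times(s+1)$ matrix whose columns are probability vectors. This set is compact, convex and metrisable, so the Hahn--Mazurkiewicz theorem gives a continuous map $(0,\infty)\to\Theta$ which takes $[1,2]$ onto $\Theta$. Such a map is a stochastic system. Inverse limits of simplices are simplices, so its threads form a proper simplex bundle with nonempty fibres.

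Every nonempty metrisable simplex is an inverse limit of finite-dimensional simplices \cite{LL}. By starting with a point and repeating terms, we may assume that the $s$th of them is a face of $\Delta(\{1,\dots,s\})$. Extending the connecting maps so that their ranges stay in these faces gives an element of $\Theta$ with the same inverse limit. So every nonempty metrisable simplex is a fibre over some $\beta\in[1,2]$, and Theorem~\ref{main}(b) gives the result.
\end{proof}

\end{document}
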